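\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=2.2em,itemsep=0.15em,topsep=0.25em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\ver}{ver}

\title{Independent vertices of large degree in critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-critical graph is a minimal graph of chromatic number $k$. A problem of Gallai, studied by Simonovits (1972), asks for the largest number $i(k,n,m)$ of independent vertices of degree at least $m$ in a $k$-critical graph of order $n$. Lov\'asz (1973) found the order of magnitude of $n-i(k,n,k-1)$. We show that $n-i(k,n,m)$ has order $m+(mn)^{1/(k-2)}$ for every fixed $k\ge4$ and all $k-1\le m\le n$. For $m\le n^{\gamma}$ with $\gamma<1/(2k-5)$, we also find the leading constant:
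\[
n-i(k,n,m)=(1+o(1))\bigl((k-2)!\,\theta(m)\,n\bigr)^{1/(k-2)},
\]
where $\theta(k-1)=1$ and $\theta(m)=\lceil m/(k-2)\rceil$ for $m\ge k$. The lower bounds come from an inequality between the degrees in an independent set and the size of its neighborhood.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite and simple. A graph is \emph{$k$-critical} if it needs $k$ colors while $k-1$ colors suffice for each of its proper subgraphs. The notion is due to Dirac~\cite{Dirac}. Let $\alpha_k(n)$ be the largest independence number of a $k$-critical graph of order $n$. For $k=3$ only odd cycles occur, so an independent set contains fewer than half of the vertices. For $k=4$ it can contain almost all of them. This was shown by Brown and Moon~\cite{BrownMoon}, who thereby disproved a conjecture of Gallai, and further examples were given by Simonovits~\cite{Simonovits} and Toft~\cite{Toft}. Simonovits~\cite{Simonovits} proved that $n-\alpha_4(n)=\Omega(n^{2/5})$. Lov\'asz~\cite{Lovasz1973} then found the correct exponent for every $k\ge4$ by showing that
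\[
\tfrac{k}{6}\,n^{1/(k-2)}\le n-\alpha_k(n)\le 2k\,n^{1/(k-2)},
\]
the upper bound holding for infinitely many $n$. See~\cite{SimSzem} for an account of these results.

Every vertex of a $k$-critical graph has degree at least $k-1$, and the general form of Gallai's question prescribes larger degrees on the independent set. For $n\ge k+2$ and $k-1\le m\le n$, let $i(k,n,m)$ be the maximum, over all $k$-critical graphs of order $n$, of the size of an independent set whose vertices all have degree at least $m$. Thus $i(k,n,k-1)=\alpha_k(n)$. Simonovits~\cite{Simonovits} proved that $n-i(k,n,m)=\Omega((mn)^{1/(k-1)})$, and for $k=4$ he gave examples in which $O(\sqrt{mn})$ vertices lie outside the independent set.

\begin{problem}[Gallai; see Simonovits~\cite{Simonovits}]\label{prob:gallai}
For fixed $k\ge4$, how large is $i(k,n,m)$?
\end{problem}

Our answer to Problem~\ref{prob:gallai} involves the nondecreasing function
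\[
\theta(d)=\begin{cases}1,& d=k-1,\\ \lceil d/(k-2)\rceil,& d\ge k.\end{cases}
\]

\begin{theorem}\label{thm:main}
Fix $k\ge4$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $n\ge k+2$ and $k-1\le m\le n$,
\[
n-i(k,n,m)=\Theta\bigl(m+(mn)^{1/(k-2)}\bigr),
\]
with implied constants depending only on $k$.
\item Fix $0<\gamma<1/(2k-5)$. As $n\to\infty$, uniformly for $k-1\le m\le n^\gamma$,
\[
n-i(k,n,m)=(1+o(1))\bigl((k-2)!\,\theta(m)\,n\bigr)^{1/(k-2)} .
\]
\end{enumerate}
\end{theorem}

Taking $m=k-1$ gives $n-\alpha_k(n)\sim((k-2)!\,n)^{1/(k-2)}$, which closes the gap in Lov\'asz's theorem. For $k=4$ we obtain $n-\alpha_4(n)\sim\sqrt{2n}$, and $n-i(4,n,m)\sim\sqrt{mn}$ for even $m$ in the range of~(b). Outside that range we determine the order of magnitude but not the leading constant. The new part of~(a) is the construction, since its lower bound can also be obtained from Lov\'asz's theorem by the vertex splitting of~\cite{Simonovits}.

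Both lower bounds will follow from an inequality for a single independent set, in which the order of the graph does not appear. Let $N_G(v)$ and $d_G(v)$ be the neighborhood and the degree of a vertex $v$, and put $N_G(S)=\bigcup_{v\in S}N_G(v)$.

\begin{theorem}\label{thm:local}
Let $k\ge4$, and let $S$ be a nonempty independent set in a $k$-critical graph $G$. Then
\[
\sum_{v\in S}\theta(d_G(v))\le\binom{|N_G(S)|-1}{k-2}.
\]
\end{theorem}

For example, in a $4$-critical graph an independent set with ten neighbors has at most $36$ vertices, and at most $12$ if all its degrees are at least $5$. With each $\theta(d_G(v))$ replaced by $1$, the inequality follows from Lov\'asz's bound on hypergraph forests~\cite{Lovasz1979}; a related rank argument appears in~\cite{JansenPieterse}.

To prove Theorem~\ref{thm:local}, we take exterior products of the color classes of edge-deleted subgraphs and count dimensions. Dimension counts based on such colorings are used for cliques in~\cite{GaoMa,Wang}. The matching construction places the induced matchings of Alon, Moitra and Sudakov~\cite{AMS} on parallel lines in affine planes.

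\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge4$ is fixed, $r=k-2$, and the $k-1$ colors are $0,1,\dots,r$. Implied constants may depend on $k$, and $[a]=\{1,\dots,a\}$. A \emph{coloring} of a set is any map to the colors. A subset is \emph{full} if it receives all $r+1$ colors, and an element is \emph{alone} in a subset if no other element of the subset has its color.

We need two classical facts, due to Dirac and Haj\'os; see~\cite{Hajos,JensenToft}.

\begin{lemma}[Dirac, Haj\'os]\label{lem:hajos}
There is a $k$-critical graph of every order $n\ge k+2$. If $G_1,G_2$ are disjoint $k$-critical graphs and $x_jy_j\in E(G_j)$ for $j=1,2$, then deleting these two edges, identifying $x_1$ with $x_2$, and adding $y_1y_2$ produces a $k$-critical graph.
\end{lemma}

Given $m\ge k-1$, an \emph{$(a,b)$-graph} is a $k$-critical graph of order $a+b$ that has $a$ independent vertices of degree at least $m$. Since $k\ge4$, some edge has both ends outside this independent set. Applying Lemma~\ref{lem:hajos} to such edges, we can combine an $(a_1,b_1)$-graph and an $(a_2,b_2)$-graph into an $(a_1+a_2,b_1+b_2-1)$-graph, which we call their \emph{sum}. Taking a sum with a $(0,n-a-b+1)$-graph shows that
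\begin{equation}\label{eq:pad}
i(k,n,m)\ge a\quad\text{if an $(a,b)$-graph exists and } n\ge a+b+k+1 .
\end{equation}

For a finite nonempty set $A$, let $V_A$ be the quotient of $\QQ^A$ by the constant vectors, so that $\dim V_A=|A|-1$. For a coloring $c$ of $A$, let $\omega_A(c)\in\bigwedge^rV_A$ be the exterior product of the images of the indicator vectors of $c^{-1}(1),\dots,c^{-1}(r)$. If $A$ is full, these images are linearly independent. Otherwise one of them is zero or their sum is zero. Hence
\begin{equation}\label{eq:full}
\omega_A(c)\ne0\quad\text{if and only if $A$ is full.}
\end{equation}
The next lemma is the source of the function $\theta$.

\begin{lemma}\label{lem:rank}
Let $|A|=d\ge r+1$, and let $\cC$ be a family of colorings under which $A$ is full. Suppose that each element of $A$ is alone in $A$ under some member of $\cC$. Then the vectors $\omega_A(c)$, $c\in\cC$, span a space of dimension at least $\theta(d)$.
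\end{lemma}

\begin{proof}
For $d=r+1$ this follows from \eqref{eq:full}, so let $d\ge r+2$. Choose $c_1,\dots,c_t\in\cC$ such that the vectors $\omega_j=\omega_A(c_j)$ form a basis of the span. We must show that $d\le rt$. Suppose instead that $d-1\ge rt$.

For $c\in\cC$, let $E(c)\subseteq V_A$ be the $r$-dimensional space spanned by the images of the indicator vectors of its color classes. Then $E(c)=\{x\in V_A:x\wedge\omega_A(c)=0\}$. This space determines the partition of $A$ into color classes, because two elements have the same color exactly when every vector in the preimage of $E(c)$ in $\QQ^A$ agrees on them. Put $E_j=E(c_j)$ and $U=E_1+\dots+E_t$.

\textbf{A direct sum.}
For $c\in\cC$, the nonzero vector $\omega_A(c)$ lies in $\bigwedge^rU$. Thus $x\wedge\omega_A(c)\ne0$ for all $x\notin U$, which means that $E(c)\subseteq U$. By hypothesis, the image of each unit vector of $\QQ^A$ lies in some $E(c)$, so $U=V_A$. As $\dim V_A\ge rt$, we get $V_A=E_1\oplus\dots\oplus E_t$.

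\textbf{At most $t$ partitions.}
Let $c\in\cC$ and write $\omega_A(c)=\sum_h a_h\omega_h$. Take a nonzero $x\in E(c)$ and write $x=\sum_jx_j$ with $x_j\in E_j$. Then
\[
0=x\wedge\omega_A(c)=\sum_{h\ne j}a_h\,x_j\wedge\omega_h .
\]
The term indexed by $(h,j)$ has degree $r$ in $E_h$ and degree $1$ in $E_j$. Since $r\ge2$, different terms lie in different direct summands of $\bigwedge^{r+1}V_A$, and so each term vanishes. Choose $j$ with $x_j\ne0$. Then $a_h=0$ for all $h\ne j$, and hence $E(c)=E_j$.

The members of $\cC$ therefore induce at most $t$ partitions of $A$. Each has $r+1$ classes, and at most $r$ of these are singletons because $d\ge r+2$. Every element of $A$ forms a singleton in one of the partitions, so $d\le rt$, a contradiction.
\end{proof}

Our constructions specify the neighborhoods of the independent vertices, together with a rule restricting the colorings of their union. We describe the rule by a Boolean circuit and turn it into a graph in the manner of the standard reduction from satisfiability to coloring~\cite{GJS}.

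A \emph{test} on a finite set $X$ is a pair $(L,J)$, where $L\subseteq X$ and $J$ is a set of colors. A coloring $c$ \emph{passes} the test if $c(L)\subseteq J$. Let $\cT$ be a set of tests, and let $\Phi$ be a Boolean circuit with two-input gates, having $|\Phi|$ nodes (inputs and gates). One node is designated as the accepting node, and one node is designated for each test in $\cT$. An input is \emph{accepted} if it makes the accepting node true, and it \emph{activates} the tests whose nodes it makes true. A coloring of $X$ is \emph{admissible} if there is an accepted input such that the coloring passes every test activated by that input.

\begin{lemma}\label{lem:realize}
Let $X,\cT,\Phi$ be as above, and let $\cH$ be a family of subsets of $X$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Under every admissible coloring, some member of $\cH$ is full.
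\item Each $H\in\cH$ has at least $m$ elements $u$ for which there is an admissible coloring such that $H$ is the only full member of $\cH$, $u$ is alone in $H$, and no set $L$ with $(L,J)\in\cT$ is full.
\end{enumerate}
Then there is an $(|\cH|,b)$-graph with $b\le|X|+O(|\Phi|+|\cT|)$.
\end{lemma}

\begin{proof}
Start with the independent set $X$ and a disjoint clique $\{p_0,\dots,p_r\}$. We normalize every proper $(r+1)$-coloring so that $p_j$ has color $j$. A new vertex \emph{with list $\Lambda$} is a vertex joined to all $p_j$ with $j\notin\Lambda$.

\textbf{Forbidding a pair of colors.}
Let $x$ have list $\{0,1\}$, let $y$ be another vertex, let $a\in\{0,1\}$, and let $a'$ be any color. We can forbid the assignment $(a,a')$ to $(x,y)$, and no other assignment, by adding at most three vertices. If $a\ne a'$, choose a color $e\notin\{a,a'\}$ and add a path $xww'y$, where $w$ has list $\{a,e\}$ and $w'$ has list $\{e,a'\}$. When $x$ has color $a$, the vertices $w,w'$ must have colors $e,a'$, which excludes exactly the color $a'$ at $y$. Otherwise $w$ can take color $a$, and $w'$ has an available color whatever the color of $y$. If $a=a'$, add a neighbor $\bar x$ of $x$ with list $\{0,1\}$ and forbid $(1-a,a')$ on $(\bar x,y)$.

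\textbf{The graph.}
Represent each node of $\Phi$ by a new vertex with list $\{0,1\}$, where $1$ means true. Consider a gate with inputs $x_0,x_1$ and output $x_2$. For each triple $(a_0,a_1,a_2)$ that violates its truth table, add a vertex $z$ with list $\{0,1,2\}$ and forbid $(a_j,j)$ on $(x_j,z)$ for $j=0,1,2$. This excludes exactly that triple. Join the accepting node to $p_0$.

For each test $(L,J)$, with node $x$, and each color $j\notin J$, add a vertex $y$ joined to all of $L$, and forbid $(1,j')$ on $(x,y)$ for every $j'\ne j$. If the test is activated, then $y$ must have color $j$. If not, $y$ can take any color missing from $L$. Hence every proper $(r+1)$-coloring of the graph built so far is admissible on $X$. Conversely, every admissible coloring under which no test set is full extends to this graph.

Finally, for each $H\in\cH$ add a vertex $v_H$ with neighborhood $H$, and call the resulting graph $G$. By~(i), $G$ is not $(k-1)$-colorable, so it has a $k$-critical subgraph $G'$. For $H$ and $u$ as in~(ii), the given coloring extends to $G-v_Hu$: give $v_H$ the color of $u$, and give every other $v_{H'}$ a color missing from $H'$. So $v_Hu$ is an edge of $G'$. Thus all the vertices $v_H$ belong to $G'$, are independent, and have degree at least $m$ in $G'$.
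\end{proof}

For $M\subseteq Y^r$, let $M_h$ be the set of $h$th coordinates of its tuples. Given $M\subseteq\Gamma\subseteq Y^r$, call $M$ an \emph{induced matching} of $\Gamma$ if distinct tuples of $M$ differ in every coordinate and $\Gamma\cap(M_1\times\dots\times M_r)=M$. Any subset of an induced matching is an induced matching, and it remains one if other tuples are removed from $\Gamma$. For $r=2$, the next lemma is due to Alon, Moitra and Sudakov~\cite{AMS}, who built on a construction of Fox and Loh~\cite{FoxLoh}. We adapt their argument to all $r$.

\begin{lemma}\label{lem:matchings}
For every $0<\delta<1$ there is an integer $C\ge2$ with the following property. For $Y=[C]^d$ with $d\to\infty$, some set $\Gamma\subseteq Y^r$ of size $(1-o(1))|Y|^r$ can be partitioned into induced matchings of a common size $t_0\ge|Y|^{1-\delta}$.
\end{lemma}

\begin{proof}
Let $C=2^{\lceil r/\delta\rceil}$ and $t_0=(C/2^r)^d$, so that $t_0\ge|Y|^{1-\delta}$. Let $\mu$ be the mean of $\|x-y\|^2$ over $x,y\in Y$, and call a pair $(x,y)$ \emph{typical} if $\bigl|\|x-y\|^2-\mu\bigr|\le d^{2/3}$. The variance of $\|x-y\|^2$ is at most $C^4d$. By Chebyshev's inequality, the set $\Gamma^*$ of tuples $(y_1,\dots,y_r)$ in which $(y_1,y_h)$ is typical for all $h\ge2$ has size $(1-o(1))|Y|^r$.

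An integer vector of squared norm at most $2d^{2/3}$ is a sum of at most $2d^{2/3}$ signed unit vectors, so there are $2^{o(d)}$ such vectors. We can therefore choose greedily a function $f$ on $Y$ with $2^{o(d)}$ values such that $\|x-x'\|^2>2d^{2/3}$ whenever $x\ne x'$ and $f(x)=f(x')$. Partition $\Gamma^*$ into classes according to the value of
\[
\bigl(f(y_1),\,y_1+y_2,\,\dots,\,y_1+y_r\bigr).
\]
Within a class, any one coordinate determines the tuple. If $y\ne y'$ lie in the same class and $h\ge2$, then $y_1+y_h=y_1'+y_h'$, and the parallelogram law gives
\[
\|y_1-y_h'\|^2=\tfrac12\bigl(\|y_1-y_h\|^2+\|y_1'-y_h'\|^2\bigr)-\|y_1-y_1'\|^2<\mu-d^{2/3}.
\]
Thus $(y_1,y_h')$ is not typical, and each class is an induced matching of $\Gamma^*$.

Split each class into sets of size $t_0$, discarding fewer than $t_0$ tuples. There are at most $2^{o(d)}(2C)^{(r-1)d}$ classes, so at most $2^{-d+o(d)}|Y|^r$ tuples are discarded. The remaining tuples form $\Gamma$.
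\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $X=N_G(S)$. Restricting vectors from $X$ to the sets $N_G(w)$ induces a linear map
\[
\rho:\ {\textstyle\bigwedge^r}V_X\longrightarrow\bigoplus_{w\in S}{\textstyle\bigwedge^r}V_{N_G(w)},
\]
and the $w$-component of $\rho(\omega_X(c))$ is $\omega_{N_G(w)}(c)$. Here we use the same letter for a coloring and its restrictions.

For $v\in S$ and $u\in N_G(v)$, choose a proper $(k-1)$-coloring $c_{vu}$ of $G-vu$. Since $G$ is not $(k-1)$-colorable, $N_G(v)$ is full and $u$ has the color of $v$. In particular, $u$ is alone in $N_G(v)$. For $w\in S\setminus\{v\}$, every edge at $w$ is present in $G-vu$, so $N_G(w)$ is not full. By \eqref{eq:full}, the vector $\rho(\omega_X(c_{vu}))$ lies in the summand indexed by $v$. As $u$ ranges over $N_G(v)$, these vectors span a space of dimension at least $\theta(d_G(v))$ by Lemma~\ref{lem:rank}. Hence
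\[
\sum_{v\in S}\theta(d_G(v))\le\operatorname{rank}\rho\le\binom{|X|-1}{r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Write $i=i(k,n,m)$.

\textbf{The lower bound.}
Theorem~\ref{thm:local} gives
\begin{equation}\label{eq:lower}
(n-i)^r\ge r!\,\theta(m)\,i .
\end{equation}
If $i\le n/2$, then $n-i\ge\frac14(m+(mn)^{1/r})$, because $m\le n$ and $r\ge2$. If $i>n/2$, then $n-i\ge m$, since the neighbors of a vertex in the independent set lie outside it. Also $\theta(m)\ge m/(r+1)$, so \eqref{eq:lower} yields $n-i=\Omega((mn)^{1/r})$.

\textbf{A product construction.}
Let $a_1,\dots,a_r$ be positive integers. Let $X$ be the union of disjoint sets $X_0,\dots,X_r$, where $|X_0|=1$, $|X_h|=a_h$ for $1\le h<r$, and $X_r$ is divided into $a_r$ parts of size $m$. Let $\cH$ consist of all sets $\{x_0,\dots,x_{r-1}\}\cup W$, where $x_h\in X_h$ and $W$ is a part of $X_r$. Use the tests $(\{x\},\{h\})$ for $0\le h\le r$ and $x\in X_h$. The circuit has one input for each test, which activates that test, and it accepts if a test is activated in every $X_h$. It has $O(|X|)$ nodes.

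An admissible coloring uses color $h$ somewhere on $X_h$ for each $h$, so Lemma~\ref{lem:realize}(i) holds. For~(ii), take $H=\{x_0,\dots,x_{r-1}\}\cup W$ and $u\in W$. Give $x_h$ color $h$ for $1\le h<r$, give $u$ color $r$, and give all other elements color $0$. This coloring is admissible, $H$ is the only full member of $\cH$, $u$ is alone in $H$, and no test set is full. We obtain an $(a_1\cdots a_r,b)$-graph with $b=O(a_1+\dots+a_{r-1}+ma_r)$.

\textbf{Independent sets of every size.}
We claim that there is a constant $K=K(k)$ such that
\begin{equation}\label{eq:all}
\text{for every $a\ge1$ there is an $(a,b)$-graph with } b\le K\bigl(m+(ma)^{1/r}\bigr).
\end{equation}
Let $q=\lceil(ma)^{1/r}\rceil$ and write $a=\sum_{j=0}^{r-1}e_jq^j$ with integers $0\le e_j<q$ for $j\le r-2$ and $0\le e_{r-1}\le a/q^{r-1}\le q/m$. A nonzero term with $j\le r-2$ is a product $a_1\cdots a_r$ with $a_1,\dots,a_{r-1}\le q$ and $a_r=1$. The last term, if nonzero, is such a product with $a_1=\dots=a_{r-1}=q$ and $ma_r\le q$. So each nonzero term gives an $(e_jq^j,b_j)$-graph with $b_j=O(q+m)$, and the sum of these at most $r$ graphs proves \eqref{eq:all}.

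Put $D=\lceil K(m+(mn)^{1/r})\rceil+k+1$. If $n>D$, then \eqref{eq:all} with $a=n-D$ and \eqref{eq:pad} give $n-i\le D$. If $n\le D$, the same inequality is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Put $t=\theta(m)$ and $s=(r!\,tn)^{1/r}$. Define $\delta$ by $\frac12-3\delta=r\gamma/(1+\gamma)$. Since $0<\gamma<1/(2r-1)$, we have $0<\delta<1/6$. From $t\le m\le n^\gamma$ we get $s^r\ge t^{1+1/\gamma}$. Together with $m\le(r+1)t$, this gives
\begin{equation}\label{eq:sizes}
t\le s^{1/2-3\delta},\qquad m=o(s),\qquad (mn)^{1/r}=O(s),\qquad s=o(n).
\end{equation}
Part~(a) now shows that $i(k,n,m)=(1-o(1))n$, and \eqref{eq:lower} gives $n-i(k,n,m)\ge(1-o(1))s$.

For the upper bound, fix $0<\varepsilon<1$ and let $n$ be large. The estimates below may depend on $\gamma$ and $\varepsilon$, but they are uniform in $m$. We first apply Lemma~\ref{lem:realize} to a family with $((1-\varepsilon)^r+o(1))n$ members, and then supply the remaining independent vertices by \eqref{eq:all}.

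\textbf{Blocks.}
Take $Y_0=[C]^d$, a set $\Gamma_0\subseteq Y_0^r$, and its partition $\cM$ into induced matchings of size $t_0$ from Lemma~\ref{lem:matchings}. Here $d$ is the largest integer for which $Y=Y_0^r$ has size at most $s^{1/2-\delta}$, so that $|Y|=\Theta(s^{1/2-\delta})$. We pass from $Y_0$ to its power $Y$ only to keep the circuit small.

A tuple $y=(y_1,\dots,y_r)\in Y^r$ has $r$ \emph{layers} in $Y_0^r$, the $j$th of which lists the $j$th entries of $y_1,\dots,y_r$. Let $\Gamma$ be the set of tuples all of whose layers lie in $\Gamma_0$. Then $|\Gamma|=(1-o(1))|Y|^r$. For $M^1,\dots,M^r\in\cM$, the tuples whose $j$th layer lies in $M^j$ for every $j$ form an induced matching of $\Gamma$, since both defining conditions can be checked in the layers. These product matchings partition $\Gamma$, and each has size
\[
T=t_0^r\ge|Y|^{1-\delta}\ge s^{1/2-2\delta}\ge s^\delta t .
\]

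Number the tuples in each member of $\cM$, so that every product matching is indexed by $[t_0]^r$. Fix a partition of $[t_0]^r$ into $\lfloor T/t\rfloor$ parts of size at least $t$, and use it to split every product matching into \emph{blocks}. The blocks are induced matchings that partition $\Gamma$, and there are $(1-o(1))|Y|^r/t$ of them. If $t=1$, they are singletons. If $t\ge2$, fix a map $\nu$ sending each index in $[t_0]^r$ to a different index in the same part. It assigns to each $y\in\Gamma$ a tuple $y^+\ne y$ in the same block.

\textbf{The set system.}
Choose a prime $p$ with $r|Y|<p\le2r|Y|$, and identify $Y$ with $\{1,\dots,|Y|\}\subseteq\FF_p$. Then no sum of $r$ elements of $Y$ is zero. Put
\[
B=\lceil\log s\rceil,\qquad g=\left\lfloor\sqrt{\frac{(1-\varepsilon)s}{Bp|Y|}}\right\rfloor=s^{\delta+o(1)},\qquad \Sigma=[B]\times[g]\times[g].
\]
The set $X$ consists of the \emph{points} $(\sigma,y,z)\in\Sigma\times Y\times\FF_p$ and further elements $\infty_\lambda$, $\lambda\in\FF_p$. Thus $|X|=(1-\varepsilon+o(1))s$. The points with a given $\sigma$ form a \emph{sheet}, which we view as part of the plane $\FF_p^2$. The \emph{level} of a point or sheet is the first entry of $\sigma$.

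A \emph{transversal} is a set $x=\{x_1,\dots,x_r\}$ of points $x_h=(\sigma_h,y_h,z_h)$ with strictly increasing levels and with $y=(y_1,\dots,y_r)\in\Gamma$. Its \emph{slope} is
\[
\lambda=\frac{z_1+\dots+z_r}{y_1+\dots+y_r}\in\FF_p .
\]
If $M$ is the block containing $y$, define
\[
H(x)=\bigl\{(\sigma_h,\;y_h',\;z_h+\lambda(y_h'-y_h)) : y'\in M,\ h\in[r]\bigr\},
\]
and add $\infty_\lambda$ to this set when $t=1$. Let $\cH$ be the family of distinct sets $H(x)$. If $t\ge2$, then $|H(x)|\ge rt\ge m$. If $t=1$, then $|H(x)|=r+1=m$. The points of $H(x)$ lie on $r$ lines of slope $\lambda$, one in each sheet $\sigma_h$, and the intercepts $z_h-\lambda y_h$ of these lines sum to zero.

Each $y'\in M$ gives a transversal $x'\subseteq H(x)$ of slope $\lambda$ with $H(x')=H(x)$. These transversals cover all points of $H(x)$. Because $M$ is an induced matching of $\Gamma$, the set $H(x)$ contains no other transversal. Therefore
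\begin{equation}\label{eq:unique}
\text{$H(x)$ is the only member of $\cH$ containing the transversal $x$.}
\end{equation}
A choice of $r$ sheets on distinct levels and of a block $M$ gives $|M|p^r$ transversals, and hence $p^r$ members of $\cH$. Consequently
\begin{equation}\label{eq:count}
|\cH|=(1-o(1))\binom Br g^{2r}p^r\,\frac{|Y|^r}{t}=(1+o(1))\frac{|X|^r}{r!\,t}=\bigl((1-\varepsilon)^r+o(1)\bigr)n .
\end{equation}

\textbf{Tests.}
For a point $u=(\sigma,y,z)$, let $\row(u)$, $\col(u)$ and $\ver(u)$ be the sets of points obtained by varying only the second entry of $\sigma$, only the third entry of $\sigma$, and only $z$, respectively. Put $\row(\infty_\lambda)=\{\infty_\lambda\}$. Let $\cT$ contain all tests $(L,J)$ in which $L$ is one of these sets. Then $|\cT|=O(s/g+s/p+p)\le s^{1-\delta+o(1)}$.

For a transversal $x$ as above, define an element $x^+\in H(x)\setminus x$ by
\[
x^+=\begin{cases}\infty_\lambda,&t=1,\\ (\sigma_r,\;y_r^+,\;z_r+\lambda(y_r^+-y_r)),&t\ge2.\end{cases}
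\]
The input of the circuit $\Phi$ is a binary encoding of $r$ points, of length $O(\log s)$. The circuit accepts exactly the transversals, and a transversal $x$ activates exactly the tests
\begin{equation}\label{eq:tests}
\begin{gathered}
(\row(x_h),\{0,h\})\ \text{ and }\ (\col(x_h),\{h,r\})\qquad(1\le h<r),\\
(\ver(x_r),\{r\})\ \text{ and }\ (\row(x^+),\{0\}).
\end{gathered}
\end{equation}
A coloring that passes these tests gives $x_h$ color $h$ for all $h\in[r]$ and gives $x^+$ color $0$. So $H(x)$ is full, and Lemma~\ref{lem:realize}(i) holds.

We next bound the size of $\Phi$. Deciding whether $y\in\Gamma$ and computing $y^+$ take $O(1)$ look-ups in tables with at most $|Y|$ entries. These tables record the identification of $Y$ with a subset of $\FF_p$ and its inverse, the matching and the index of each tuple of $\Gamma_0$, the tuple with a given matching and index, and the map $\nu$. Computing $\lambda$ and $x^+$ takes $O(1)$ look-ups in the tables of the field operations, which have at most $p^2$ entries. A look-up is carried out by comparing its argument with every entry, using $(\log s)^{O(1)}$ gates per entry. The same number of gates suffices to check the encoding and the order of the levels, or to compare the name of one test with the $2r$ names in \eqref{eq:tests}. Hence
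\begin{equation}\label{eq:circuit}
|\Phi|+|\cT|\le(p^2+|\cT|)(\log s)^{O(1)}=o(s).
\end{equation}

\textbf{Colorings with one full member.}
Fix a transversal $x$ of slope $\lambda$, and let $Z=\{x_1,\dots,x_{r-1}\}$. We give some elements $u\in X\setminus Z$ a \emph{label} $\ell(u)\in\FF_p$. Put $\ell(\infty_\mu)=\mu$, and for a point $u=(\sigma,y,z)$ put
\[
\ell(u)=\begin{cases}
\dfrac{z-z_h}{y-y_h},&\text{if $\sigma=\sigma_h$ and $y\ne y_h$ for some $h<r$},\\[2.5ex]
\dfrac{z_1+\dots+z_{r-1}+z}{y_1+\dots+y_{r-1}+y},&\text{if no point of $Z$ has the same level as $u$.}
\end{cases}
\]
The remaining points are unlabeled.

Suppose that $H'\in\cH$ contains $Z$ and that its lines have slope $\lambda'$. Then $r-1$ of these lines pass through $x_1,\dots,x_{r-1}$, the last lies on a different level, and the intercepts sum to zero. It follows that
\begin{equation}\label{eq:label}
\text{every element of $H'\setminus Z$ has label $\lambda'$.}
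\end{equation}

Define a coloring $c$ of $X$ as follows. Put $c(x_h)=h$ for $h\in[r]$. Any other labeled element gets color $0$ if its label is $\lambda$, and color $r$ otherwise. Any other unlabeled point gets color $0$ if it lies in $\row(x_h)$ for some $h<r$, and color $r$ otherwise.

We check that $c$ passes the tests \eqref{eq:tests}. Let $h<r$. All points of $\row(x_h)$, $\col(x_h)$ and $\ver(x_h)$ other than $x_h$ are unlabeled. Those in the first set have color $0$, and those in the other two have color $r$. The points of $\ver(x_r)$ have distinct labels and $\ell(x_r)=\lambda$, so all of them have color $r$. All elements of $\row(x^+)$ have label $\lambda$. None of them is $x_r$, since $y_r^+\ne y_r$ when $t\ge2$, so all of them have color $0$. Thus $c$ is admissible.

Each of the colors $1,\dots,r-1$ is used exactly once, so every full set contains $Z$. The test sets containing $x_1$ are $\row(x_1)$, $\col(x_1)$ and $\ver(x_1)$, and each receives only two colors. Hence no test set is full. If $H'\in\cH$ contains $Z$ and $H'\ne H(x)$, then $x_r\notin H'$ by \eqref{eq:unique}. By \eqref{eq:label}, the set $H'\setminus Z$ is then monochromatic, so $H'$ is not full. On the other hand, all elements of the nonempty set $H(x)\setminus x$ have color $0$. Therefore $H(x)$ is full and each $x_h$ is alone in it. When $t=1$, the element $\infty_\lambda$ is also alone in $H(x)$.

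Every point of a member $H\in\cH$ lies in a transversal $x$ with $H(x)=H$. So Lemma~\ref{lem:realize}(ii) holds for all elements of $H$, and there are at least $m$ of them.

\textbf{Adjusting the order.}
By Lemma~\ref{lem:realize}, \eqref{eq:count} and \eqref{eq:circuit}, for large $n$ there is an $(a_1,b_1)$-graph with $b_1\le s$ and $\varepsilon n/2\le n-a_1\le2r\varepsilon n$. Put
\[
D=\bigl\lceil s+K\bigl(m+(2r\varepsilon mn)^{1/r}\bigr)\bigr\rceil+k,\qquad a_2=n-a_1-D .
\]
By \eqref{eq:sizes} we have $D=o(n)$, so $1\le a_2\le2r\varepsilon n$. Take an $(a_2,b_2)$-graph from \eqref{eq:all}. The sum of the two graphs is an $(n-D,b)$-graph with $b\le D-k-1$. Now \eqref{eq:pad} and \eqref{eq:sizes} give
\[
n-i(k,n,m)\le D\le\bigl(1+K'\varepsilon^{1/r}+o(1)\bigr)s,
\]
where $K'$ depends only on $k$. Since $\varepsilon$ can be arbitrarily small, the proof is complete.
\end{proof}

\end{document}
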